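# A short proof of the market-imbalance theorem for online matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Barrientos, Freund and Saban proved that, in online matching with stochastic rewards and delayed feedback, greedy has competitive ratio $\max\{1,\kappa\}/(1+\kappa)$ on markets of imbalance $\kappa$. Their proof constructs an explicit dual solution to a factor-revealing linear program and uses seven lemmas. We prove the theorem by summing a single inequality. The proof applies to the same algorithm and removes the assumption that all nonzero success probabilities are equal. We also give short proofs of the matching upper bound and of their guarantees for mixed markets, i.i.d. arrivals and finite horizons.

## 1. The theorem and previous work

### Model

A finite set $S$ of supply nodes is known in advance. Demand nodes $t=1,\dots,T$ arrive in adversarial order. Arrival $t$ reveals probabilities $\mu_{ut}\in[0,1]$ for $u\in S$. Its *neighbors* are the nodes with $\mu_{ut}>0$.

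The algorithm irrevocably assigns $t$ to at most one node $u$, which triggers an independent trial with success probability $\mu_{ut}$. A supply node is *consumed* if at least one of its trials succeeds. The reward is the number of consumed nodes. An algorithm is *delayed* if it does not observe the outcomes of trials.

A *fractional assignment* is an array $x\ge0$ with $\sum_u x_{ut}\le1$ for every $t$. Its *load* on $u$ is $\ell_u(x)=\sum_t\mu_{ut}x_{ut}$. For $\kappa>0$, let

$$
L(\kappa)=\max\Big\{\sum_u\ell_u(x)\ :\ x\text{ is a fractional assignment with }\ell_u(x)\le\kappa\text{ for all }u\Big\}.
$$

This is the program $\text{OFF-I}(\mathcal I,\kappa)$ of [1]. Competitive ratios are measured against $L(1)$. An instance is

- **$\kappa$-undersupplied** if $\kappa\ge1$ and $L(\kappa)=\kappa L(1)$;
- **$\kappa$-oversupplied** if $\kappa\le1$ and $L(\kappa)=L(1)$.

The definitions in [1] also require $\kappa$ to be the largest, respectively smallest, such number, and assume that it is rational. Our guarantees need neither condition.

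### Best previous results

The main theorem of Barrientos, Freund and Saban [1, Theorem 1] is the following.

> Suppose that $\mu_{ut}\in\{0,\mu\}$ for a common $\mu\in(0,1]$. Under adversarial arrivals, there is a delayed algorithm with competitive ratio at least $\max\{\frac1{1+\kappa},\frac\kappa{1+\kappa}\}$ on $\kappa$-undersupplied and $\kappa$-oversupplied instances.

Their algorithm, GREEDY-D, assigns each arrival to a neighbor that has received the fewest assignments so far.

Their proof [1, Section 4 and Appendix D] is the only one I know for general $\kappa$. Following the method of [2], it groups supply nodes by their final assignment counts and derives inequalities between the groups. These form a factor-revealing linear program with $2(T+1)$ variables. The proof then constructs a dual solution in two cases, verifies it through recurrences and arithmetico-geometric sums, and estimates its value. It uses seven lemmas and two further claims.

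The case $\kappa=1$ is older. Mehta, Waggoner and Zadimoghaddam [3] obtained ratio $1/2$ for arbitrary probabilities with the delayed greedy rule used below. Mehta and Panigrahi [4] showed that no delayed algorithm does better. Udwani [5] proves the $1/2$ guarantee for general submodular objectives with stochastic outcomes. Related results concern deterministic matching with surplus arrivals [6] and the minimax optimality of water-filling for divisible resources [7].

### What is new

The contribution is the proof in Section 2. It uses no auxiliary lemma, assignment counts or factor-revealing program. It also extends the theorem to arbitrary probabilities $\mu_{ut}$.

The underlying idea is classical: greedy's gain at each step is at least the final marginal value of any alternative. This is the idea behind the factor $1/2$ for greedy submodular maximization [8, 9]; see [10] for a recent account of such charging arguments with stochastic rewards. The observation here is that the two halves of the charge should be kept separate and tested against $L(\kappa)$. Only one half is multiplied by the capacity, so the usual $1+1$ becomes $1+\kappa$.

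Section 3 treats the companion results of [1] and is not needed for the main theorem. No proof in this paper relies on a cited result.

## 2. The proof

**Greedy.** Maintain a number $a_u$ for each supply node, initially $0$. Assign arrival $t$ to a neighbor $u$ that maximizes $\mu_{ut}(1-a_u)$, breaking ties arbitrarily. Call the maximum $g_t$, and add it to $a_u$. If $t$ has no neighbor, discard it and set $g_t=0$.

The update multiplies $1-a_u$ by $1-\mu_{ut}$, so $a_u$ is the probability that $u$ has been consumed so far. Greedy is delayed and does not use $\kappa$.

When all nonzero probabilities equal $\mu$, a neighbor with $n$ previous assignments has score $\mu(1-\mu)^n$, which is nonincreasing in $n$. Hence every run of GREEDY-D is a run of Greedy.

**Theorem 1.** *For every instance, every arrival order and every $\kappa>0$, the expected reward $G$ of Greedy satisfies*

$$
G\ \ge\ \frac{L(\kappa)}{1+\kappa}.
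$$

*In particular, $G\ge\max\{\frac1{1+\kappa},\frac\kappa{1+\kappa}\}\,L(1)$ on $\kappa$-undersupplied and $\kappa$-oversupplied instances.*

**Proof.** Let $a_u$ denote the final values, so that $G=\sum_u a_u=\sum_t g_t$. The value $a_u$ never decreases during the run, so the greedy choice gives

$$
g_t\ \ge\ \mu_{ut}(1-a_u)\qquad\text{for all }u,t.
$$

Let $x$ attain $L(\kappa)$. Since $\sum_u x_{ut}\le1$ and $\ell_u(x)\le\kappa$,

$$
G\ \ge\ \sum_{u,t}x_{ut}\,g_t\ \ge\ \sum_{u,t}x_{ut}\,\mu_{ut}(1-a_u)\ =\ L(\kappa)-\sum_u\ell_u(x)\,a_u\ \ge\ L(\kappa)-\kappa G.
$$

This proves the first statement. For the second, substitute $L(\kappa)=\kappa L(1)$ in the undersupplied case and $L(\kappa)=L(1)$ in the oversupplied case. ∎

## 3. Companion results

### 3.1 The ratio is optimal

This is the adversarial upper bound of [1]. Like [1, 4], we use the triangular instance of Karp, Vazirani and Vazirani [11]. Jensen's inequality removes the need to identify an optimal algorithm for it.

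**Theorem 2.** *Fix a real $\kappa>0$. No delayed algorithm, even a randomized one, has competitive ratio greater than $\max\{1,\kappa\}/(1+\kappa)$ on $\kappa$-undersupplied instances (if $\kappa\ge1$) or on $\kappa$-oversupplied instances (if $\kappa\le1$). This holds even when all nonzero probabilities are equal.*

**Proof.** Take integers $n\ge1$ and $m>\kappa$. Set $\mu=\kappa/m$ and $\lambda=-m\ln(1-\mu)$. List $n$ supply nodes in a uniformly random order $u_1,\dots,u_n$. In phase $i=1,\dots,n$, send $m$ arrivals whose neighbors are $u_i,\dots,u_n$, all with success probability $\mu$.

For every $c>0$ we have $L(c)=n\min\{c,\kappa\}$. Indeed, both $nc$ and $nm\mu=n\kappa$ are upper bounds. The smaller one is attained by assigning a fraction $\min\{1,c/\kappa\}$ of each phase-$i$ arrival to $u_i$. Thus the instance has imbalance exactly $\kappa$, also under the extremal definition of [1].

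Let $N_j$ count the arrivals in phases $1,\dots,j$ that are assigned to $u_j$. Later arrivals cannot consume $u_j$. Condition on the algorithm's random seed and on the arrivals through phase $i\le j$. Then $u_j$ is uniform among the $n-i+1$ neighbors of that phase. Hence, for $j<n$,

$$
\mathbb E N_j\le\sum_{i=1}^j\frac m{n-i+1}\le m\ln\frac n{n-j}.
$$

By Jensen's inequality, $u_j$ remains unconsumed with probability

$$
\mathbb E\big[(1-\mu)^{N_j}\big]\ge(1-\mu)^{\mathbb E N_j}\ge(1-j/n)^\lambda .
$$

The final bound also holds trivially for $j=n$. The expected reward is therefore at most

$$
n-\sum_{k=0}^{n-1}(k/n)^\lambda\ \le\ n+1-n\int_0^1s^\lambda\,ds\ =\ 1+\frac{n\lambda}{1+\lambda}.
$$

Some fixed order of the nodes satisfies the same bound. Divide by $L(1)=n\min\{1,\kappa\}$ and let $m,n\to\infty$, so that $\lambda\to\kappa$. ∎

### 3.2 Mixed markets

For $\kappa\ge1$, a partition $(U,O)$ of $S$ is a *$\kappa$-imbalanced pair* [1] if:

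- **(a)** the maximum total load of a fractional assignment, subject to capacity $\kappa$ on each node of $U$ and capacity $1$ on each node of $O$, is $L(1)+(\kappa-1)|U|$;
- **(b)** some optimal solution for $L(1)$ has load at most $1/\kappa$ on every node of $O$.

The next result is [1, Theorem 2], extended to arbitrary probabilities. As in [1], we split the market in two. An averaging argument replaces the convex program and augmenting paths used there to justify the split.

**Theorem 3.** *Fix $\kappa\ge1$. There is a delayed algorithm that, given a $\kappa$-imbalanced pair $(U,O)$, earns at least $\frac\kappa{1+\kappa}L(1)$ in expectation.*

**Proof.** For $\kappa=1$, use Theorem 1. Assume $\kappa>1$. Scaling down the assignments to overloaded nodes shows that every fractional assignment $z$ satisfies

$$
F(z):=\sum_u\min\{1,\ell_u(z)\}\le L(1). \tag{1}
$$

Let $y$ attain the maximum in (a), and let $x$ be the solution in (b). Then

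$$
L(1)+(\kappa-1)|U|=F(y)+\sum_{u\in U}\max\{0,\ell_u(y)-1\}.
$$

Each term of the last sum is at most $\kappa-1$, so (1) forces $\ell_u(y)=\kappa$ for all $u\in U$. It follows that $y$ has total load $L(1)-|U|$ on $O$. The total load of $x$ on $O$ is at least this much, because its total load on $U$ is at most $|U|$.

Let $D$ be the set of arrivals that have a neighbor in $O$. We claim that $y_{ut}=0$ whenever $u\in U$ and $t\in D$. Choose $\theta\in(1/\kappa,1)$ and put $z=\theta y+(1-\theta)x$. The loads of $z$ are strictly above $1$ on $U$ and strictly below $1$ on $O$. They total at least $L(1)-|U|$ on $O$, so $F(z)\ge L(1)$. If the claim failed at $(u,t)$, then $z_{ut}>0$. Moving a small part of $t$ from $u$ to a neighbor in $O$ would strictly increase $F$, contradicting (1).

Now run Greedy separately on two markets: supply $O$ with the arrivals in $D$, and supply $U$ with the other arrivals. Membership in $D$ is visible on arrival. In the first market, the restriction of $x$ has value at least $L(1)-|U|$ and respects capacity $1/\kappa$. In the second, by the claim, the restriction of $y$ has value $\kappa|U|$ and respects capacity $\kappa$. By Theorem 1, the total expected reward is at least

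$$
\frac{L(1)-|U|}{1+1/\kappa}+\frac{\kappa|U|}{1+\kappa}=\frac\kappa{1+\kappa}L(1). \qquad ∎
$$

### 3.3 I.i.d. arrivals

Suppose each of the $T$ arrivals independently has type $v$ with probability $p_v$, from a finite set of types. Type $v$ has success probabilities $\mu_{uv}$. In this subsection, $L(\kappa)$ is the maximum of $\sum_{u,v}\mu_{uv}x_{uv}$ subject to

$$
x\ge0,\qquad \sum_v\mu_{uv}x_{uv}\le\kappa\ \text{ for all }u,\qquad \sum_u x_{uv}\le Tp_v\ \text{ for all }v.
$$

The ratio below is that of [1, Theorem 3], whose algorithm takes the distribution and $\kappa$ as input and solves this program. Greedy needs neither input. The proof adapts the i.i.d. analysis of greedy by Kapralov, Post and Vondrák [12].

**Theorem 4.** *For every $\kappa>0$, Greedy earns at least $\frac{1-e^{-\kappa}}\kappa L(\kappa)$ in expectation. Its competitive ratio on $\kappa$-undersupplied and $\kappa$-oversupplied instances is therefore at least $\max\{\frac{1-e^{-\kappa}}\kappa,\,1-e^{-\kappa}\}$.*

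**Proof.** Let $x$ attain $L(\kappa)$, and let $A_t=g_1+\dots+g_t$. The expected reward is $\mathbb E A_T$. Condition on the first $t-1$ arrivals and assignments, and let $a_u$ be the current values, so that $\sum_u a_u=A_{t-1}$. The conditional expectation of $g_t$ is

$$
\sum_v p_v\max_u\mu_{uv}(1-a_u)\ \ge\ \frac1T\sum_{u,v}x_{uv}\mu_{uv}(1-a_u)\ \ge\ \frac{L(\kappa)-\kappa A_{t-1}}T.
$$

Thus the nonincreasing sequence $d_t=L(\kappa)-\kappa\,\mathbb E A_t$ satisfies $d_t\le(1-\kappa/T)d_{t-1}$. If $d_T\le0$, the result is immediate. Otherwise every $d_t$ is positive, so $d_t\le e^{-\kappa/T}d_{t-1}$. This gives $d_T\le e^{-\kappa}L(\kappa)$, as required. ∎

### 3.4 The finite-horizon bound

The factor-revealing calculation in [1] gives slightly more than their theorem states: a correction term that vanishes as $T\to\infty$. That term also has a short proof.

Return to adversarial arrivals. As in [1], assume that all nonzero probabilities equal $\mu$ and that every arrival has a neighbor. Write $q=1-\mu$, with $0^0=1$. Fix $\kappa>0$ and an integer $b\ge1$. Define numbers $\delta_h\in[0,1]$ for $h\ge b$ by

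$$
\delta_b=\frac{1-q^b}{\mu b},\qquad \delta_{h+1}=\frac{\mu+\kappa q\delta_h}{\mu+\kappa}.
$$

**Proposition 5.** *If GREEDY-D assigns at most $h$ arrivals to each node, where $h\ge b$, then its expected reward satisfies $G\ge\delta_hL(\kappa)$.*

**Proof.** We use induction on $h$. A node with $n\le b$ assignments contributes $1-q^n\ge\mu n\delta_b$, by concavity. So for $h=b$ we have $G\ge\delta_b\,\mu T\ge\delta_bL(\kappa)$.

Now suppose each node receives at most $h+1$ arrivals, and that $N$ nodes receive at least one. Delete the first arrival assigned to each of these $N$ nodes.

Every remaining arrival was assigned to an already used node. By the rule of GREEDY-D, all its neighbors had been used by then, so the deletion lowers each of their counts at that time by exactly one. The remaining assignments therefore form a run of GREEDY-D on the remaining arrivals, with at most $h$ assignments per node. All neighbors of these arrivals lie among the $N$ used nodes.

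Let $G'$ and $L'$ be the expected reward and the capacity-$\kappa$ optimum of this smaller instance. Then

$$
G=\mu N+qG',\qquad G'\ge\delta_hL',\qquad L(\kappa)\le\mu N+L'\le(\mu+\kappa)N.
$$

With $d=q\delta_h\in[0,1]$, these give

$$
G\ \ge\ (1-d)\mu N+d(\mu N+L')\ \ge\ \Big(\frac{(1-d)\mu}{\mu+\kappa}+d\Big)L(\kappa)\ =\ \delta_{h+1}L(\kappa). \qquad ∎
$$

Take $h=T$ and $b=\min\{T,\lceil\kappa/\mu\rceil\}$. Solving the recurrence gives

$$
\frac G{L(\kappa)}\ \ge\ \frac1{1+\kappa}+\Big(\frac{\kappa q}{\kappa+\mu}\Big)^{T-b}\Big(\frac{1-q^b}{\mu b}-\frac1{1+\kappa}\Big).
$$

After collecting terms, this is the bound of [1, Lemmas 3 and 4] in both of their cases.
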